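\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\SL}{\operatorname{SL}}

\title{Involutive lines on surfaces via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth complex surface of degree $d\ge3$ in $\PP^3$ contains
at most $2d(d-1)$ lines tangent to a given contact structure. The bound is
sharp for $d=3$, $4$, $6$, $8$, and $12$.
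\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to bound the number of lines that a smooth surface
can share with a nonsingular linear line complex. Fix a symplectic form $\omega$
on~$\C^4$. A line in $\PP^3=\PP(\C^4)$ is called \emph{involutive} (or
\emph{Legendrian}) if the corresponding two-dimensional subspace is
$\omega$-isotropic. These are the lines tangent to the contact structure defined
by~$\omega$; they form a smooth hyperplane section of the Grassmannian. Our
principal result is as follows.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Let $X\subset\PP^3(\C)$ be a smooth surface of degree $d\ge3$. Then $X$ contains
at most $2d(d-1)$ involutive lines. For $d=3,4,6,8,12$ this bound is attained,
see Table~\ref{tab}.
\end{theorem}

The problem of counting involutive lines was studied by Falla Luza and
Pereira~\cite{FLP}, who obtained the upper bound $3d^2-4d$.
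Theorem~\ref{th.main} improves this bound for each $d\ge3$ and gives the exact
maximum in five degrees. We do not determine the maximum in the other degrees.

\begin{table}[ht]
\caption{Surfaces with $2d(d-1)$ involutive lines}\label{tab}
\begin{tabular}{rllrrr}
\hline
$d$&$\varphi$&$G$&$|G|$&lines&\cite{FLP}\\
\hline
$3$&$x^3+y^3$&cyclic&$3$&$12$&$15$\\
$4$&$x^4+y^4$&quaternion&$8$&$24$&$32$\\
$6$&$xy(x^4-y^4)$&binary tetrahedral&$24$&$60$&$84$\\
$8$&$x^8+14x^4y^4+y^8$&binary octahedral&$48$&$112$&$160$\\
$12$&$xy(x^{10}+11x^5y^5-y^{10})$&binary icosahedral&$120$&$264$&$384$\\
\hline
\end{tabular}
\end{table}

Each row of Table~\ref{tab} shows:
\begin{itemize}
\item a binary form $\varphi$ of degree $d$, the surface being
$\varphi(x_0,x_1)=\varphi(x_2,x_3)$;
\item a finite group $G\subset\SL_2(\C)$ leaving $\varphi$ invariant, and its order;
\item the number $d^2+|G|$ of involutive lines, for the form $\omega$ given in
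\S\ref{s.platonic};
\item the earlier upper bound $3d^2-4d$.
\end{itemize}

The proof also restricts the combinatorics of an extremal configuration. For
$p\in\PP^3$, let $p^\perp$ be the \emph{contact plane} at~$p$, i.e., the
$\omega$-orthogonal complement of~$p$.

\begin{addendum}[see \S\ref{proof.add}]\label{add}
Assume that $X$ as in Theorem~\ref{th.main} has $2d(d-1)$ involutive lines, and
let $k_p$ be the number of those passing through $p\in X$. Then:
\begin{enumerate}
\item one has $k_p\ge2$ if and only if $p^\perp$ is tangent to $X$ at $p$;
\item there are $d(d^2-2d+2)$ such points, $d$ on each involutive line;
\item the sum of $k_p-2$ over these points equals $2d(d-2)$.
\end{enumerate}
\end{addendum}

The contact structure cuts on $X$ a section of $\Omega^1_X(2)$. A variant of our
argument applies to any twisted $1$-form $\eta$. We call a line $l\subset X$
\emph{invariant} if the pull-back of $\eta$ to $l$ vanishes identically.

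\begin{theorem}[see \S\ref{proof.forms}]\label{th.forms}
Let $X\subset\PP^3(\C)$ be a smooth surface of degree $d\ge3$, and let
$\eta\in H^0(X,\Omega^1_X(a))$ have finitely many zeros, where
$2\le a\le\frac12(d^2-4d+6)$. Then the number of invariant lines is at most
\[
\frac{d\,(2d-4+a)\bigl(d^2-4d+6+a(d-4)\bigr)}{(d-2)^2},
\]
which is $2d^2+O(d)$ for $a$ fixed. For $a=4$ and each $d\ge3$, there is a pair
$(X,\eta)$ with finitely many zeros and at least $2d^2$ invariant lines.
\end{theorem}

\subsection{Contents of the paper}
In \S\ref{S.prelim} we recall Bogomolov's theorem on logarithmic forms and count
the zeros of a $1$-form, both on $X$ and on an invariant line. The two counts are
compared locally in \S\ref{S.local}. In \S\ref{S.global} we attach to a
configuration of invariant lines a family of divisors that cannot be big, which
yields the key inequality, Proposition~\ref{prop.key}. The examples are
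constructed in \S\ref{S.examples}, and the results stated above are proved in
\S\ref{S.proofs}.

\subsection{History of the problem}
The flecnodal divisor of Salmon and Clebsch shows that a smooth surface of degree
$d\ge3$ has at most $d(11d-24)$ lines. This was improved by Segre~\cite{Segre}
and then, to $11d^2-30d+18$, by Bauer and Rams~\cite{BR}. The maximum is $27$ for
cubics and $64$ for quartics (see \cite{Segre,RS}); for quintics, an example
with $85$ lines has been found only recently, see~\cite{YZ}. For pairwise skew
lines, Miyaoka~\cite{Miyaoka} proved the bound $2d(d-2)$, which is attained,
e.g., for $d=8$, see~\cite{Bonnafe}.

The bound of \cite{FLP} for involutive lines is of the Salmon--Clebsch type: it
is the degree of an extactic divisor containing all such lines. We do not use this
divisor. The idea of bounding the degree of an invariant normal crossing divisor
by means of logarithmic forms and Bogomolov's theorem is found in Brunella and
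Mendes~\cite{BM}. A union of lines may have points of high multiplicity, and our
main task is to control their contribution by the Chern number of the form. The
surfaces in Table~\ref{tab} are classical; their lines are counted in
\cite{CHM,BS}, and we only single out the involutive ones.

\section{Preliminaries}\label{S.prelim}

\subsection{Bogomolov's theorem}
We need the following special case of the Bogomolov--Sommese vanishing theorem.

\begin{theorem}[see {\cite[Corollary~6.9]{EV}}]\label{th.Bogomolov}
Let $Y$ be a smooth complex projective surface, $\Delta\subset Y$ a reduced simple
normal crossing divisor, and $M$ a divisor admitting a nonzero homomorphism
$\cO_Y(M)\to\Omega^1_Y(\log\Delta)$. Then the Iitaka dimension of $M$ is at
most~$1$, i.e., $M$ is not big.
\end{theorem}

Recall also that, for a $\Q$-divisor $M$ and a nef divisor $h$ on $Y$,
\begin{equation}\label{eq.big}
\text{if $M^2>0$ and $M\cdot h>0$, then $M$ is big}.
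\end{equation}
Indeed, for $m$ large and divisible, $(K_Y-mM)\cdot h<0$. Hence $h^2(mM)=0$, and
$h^0(mM)$ grows quadratically by the Riemann--Roch theorem.

\subsection{Zeros of a twisted form}

\begin{convention}\label{conv}
Until the end of \S\ref{S.global}, we fix:
\begin{itemize}
\item a smooth surface $X\subset\PP^3$ of degree $d\ge3$, with the hyperplane class $h$;
\item a form $\eta\in H^0(X,\Omega^1_X(a))$ whose set of zeros $Z$ is finite;
\item a finite set $\cL$ of invariant lines, of cardinality $n$.
\end{itemize}
For $p\in X$, the number of lines $l\in\cL$ through $p$ is denoted by $k_p$.
\end{convention}

We have $h^2=d$, $K_X=(d-4)h$, $c_2(X)=d(d^2-4d+6)$, and $l^2=2-d$ for each line
$l\subset X$. Distinct lines through a point $p$ have distinct tangent directions.
Therefore,
\begin{equation}\label{eq.meet}
\text{if $k_p\ge2$, then $p\in Z$}.
\end{equation}

Near a point $p\in Z$, choose coordinates $(x,y)$ and a trivialization of
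$\cO_X(a)$, and write $\eta=A\,\dd x+B\,\dd y$. The ideal
$I_p:=(A,B)\subset\cO_{X,p}$ is independent of the choices. Define
\begin{itemize}
\item the \emph{multiplicity} $\mu_p:=\dim\cO_{X,p}/I_p$;
\item the \emph{order} $\nu_p:=\min(\operatorname{ord}_pA,\operatorname{ord}_pB)\ge1$;
\item the \emph{index} $z_p(l):=\dim\cO_{l,p}/I_p\cO_{l,p}$ of a line $l\ni p$;
\item the \emph{total index} $z_p:=\sum z_p(l)$, the sum running over the lines
$l\in\cL$ through~$p$.
\end{itemize}

\begin{lemma}\label{lem.count}
One has
\[
\sum_{p\in Z}\mu_p=d\bigl(d^2-4d+6+a(d-4)+a^2\bigr),\qquad
\sum_{p\in Z}z_p=(d-2+a)\,n.
\]
More precisely, $\sum_{p\in Z\cap l}z_p(l)=d-2+a$ for each $l\in\cL$.
\end{lemma}

\begin{proof}
The first sum equals $c_2(\Omega^1_X(a))=c_2(X)+aK_X\cdot h+a^2h^2$. If $l$ is
invariant, the restriction of $\eta$ to $l$, regarded as a section of
$\Omega^1_X(a)|_l$, lies in the line subbundle $N^*_{l/X}(a)$, which has degree
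$d-2+a$. This section is nonzero since $Z$ is finite, and it vanishes at $p$ to
order $z_p(l)$.
\end{proof}

\subsection{The contact form}
The form $\theta:=\omega(x,\dd x)$ on $\C^4$ descends to a section of
$\Omega^1_{\PP^3}(2)$, whose kernel at $p$ is the tangent space of $p^\perp$. A
line is involutive if and only if the pull-back of $\theta$ to this line is zero.

\begin{lemma}\label{lem.contact}
The pull-back $\eta\in H^0(X,\Omega^1_X(2))$ of $\theta$ has finitely many zeros,
and each zero has order $\nu_p=1$.
\end{lemma}

\begin{proof}
The zeros of $\eta$ are the points where the Gauss map $X\to\check\PP^3$ agrees
with the linear isomorphism $p\mapsto p^\perp$. These two morphisms pull the
hyperplane class back to $(d-1)h$ and $h$, respectively. Since $d\ge3$, they cannot
agree on a curve.

Let $p$ be a zero. In a suitable symplectic basis, $p$ is the origin of an affine
chart with coordinates $(x,y,w)$ in which $\theta=\dd w+x\,\dd y-y\,\dd x$. Then $X$
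is locally a graph $w=g(x,y)$ with $\operatorname{ord}g\ge2$. Denoting by $g_2$ the
quadratic part of $g$, we see that the linear part of $\eta$ is
$\dd g_2+x\,\dd y-y\,\dd x$. This form is not closed, hence not zero.
\end{proof}

\section{The local inequality}\label{S.local}

No genericity assumption is made on the zeros of $\eta$. The following estimate
covers all of them at once.

\begin{lemma}\label{lem.local}
For each $p\in Z$, one has $0\le z_p-k_p\nu_p\le\mu_p-\nu_p^2$.
\end{lemma}

\begin{proof}
Put $\nu:=\nu_p$. Clearly, $z_p(l)\ge\nu$ for each line $l\ni p$, which gives the
first inequality. For the second one, replace $A,B$ with two general linear
combinations, so that $I_p=(A,B)$ and both $A$ and $B$ have order exactly~$\nu$.
Blow $p$ up, and let $E$ be the exceptional curve and $\tilde A,\tilde B$ local
equations of the strict transforms of the curves $A=0$ and $B=0$. By Noether's
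formula for intersection multiplicities,
\begin{equation}\label{eq.Noether}
\mu_p=\nu^2+\sum_{q\in E}\dim\cO_q/(\tilde A,\tilde B).
\end{equation}
Let $l\in\cL$ pass through $p$. Its strict transform $\tilde l\cong l$ meets $E$
transversally at one point~$q$. The restrictions of $A,B$ to $l$ vanish at $p$ to
order at least $z_p(l)$; hence, those of $\tilde A,\tilde B$ to $\tilde l$ vanish
at $q$ to order at least $z_p(l)-\nu$. It follows that
\[
\dim\cO_q/(\tilde A,\tilde B)\ge
\dim\cO_{\tilde l,q}/(\tilde A,\tilde B)\ge z_p(l)-\nu.
\]
Distinct lines give rise to distinct points $q$, and it remains to substitute these
estimates into~\eqref{eq.Noether}.
\end{proof}

\section{The global inequality}\label{S.global}

Choose a subset $S\subset Z$ containing all points $p$ with $k_p\ge2$,
cf.~\eqref{eq.meet}, and let $\pi\colon Y\to X$ be the blow-up of $S$. Denote by
$E_p$, $p\in S$, the exceptional curves and by $D$ the sum of the strict transforms
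of the lines $l\in\cL$. We keep the notation $h$ for the nef class $\pi^*h$. The
components of $D$ are pairwise disjoint, and
\[
\Delta:=D+\sum_{p\in S}E_p
\]
is a simple normal crossing divisor. The intersection numbers are
\begin{equation}\label{eq.numbers}
\begin{gathered}
D^2=-(d-2)\,n-\sum_{p\in S}k_p,\qquad D\cdot h=n,\qquad D\cdot E_p=k_p,\\
h^2=d,\qquad h\cdot E_p=0,\qquad E_p^2=-1.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem.log}
The divisor $M_0:=D+\sum_{p\in S}(\nu_p+1)E_p-ah$ is not big.
\end{lemma}

\begin{proof}
Regard $\pi^*\eta$ as a nonzero section of the locally free sheaf
$\Omega^1_Y(\log\Delta)\otimes\cO_Y(ah)$. We compute its vanishing at the general
points of the components of $\Delta$.

Near a general point of a component $\{y=0\}$ of $D$, the invariance of the line
means that $A=yA'$ with $A'$ regular. Hence,
\[
\pi^*\eta=y\Bigl(A'\,\dd x+B\,\frac{\dd y}y\Bigr)
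\]
vanishes along this component. Near a general point of $E_p=\{u=0\}$, where $x=u$
and $y=uv$, we have
\[
\pi^*\eta=u\Bigl((A+vB)\,\frac{\dd u}u+B\,\dd v\Bigr).
\]
Both $A$ and $B$ are divisible by $u^{\nu_p}$, so the order of vanishing along $E_p$
is at least $\nu_p+1$. Thus, $\pi^*\eta$ defines a nonzero homomorphism
$\cO_Y(M_0)\to\Omega^1_Y(\log\Delta)$, and Theorem~\ref{th.Bogomolov} applies.
\end{proof}

\begin{proposition}\label{prop.key}
Let $b\le1$ and $c_p\le\nu_p+1$, $p\in S$, be rational numbers, and assume that
$bn>ad$. Then
\[
\sum_{p\in S}\bigl(2bc_pk_p-b^2k_p-c_p^2\bigr)\le
\bigl(b^2(d-2)+2ab\bigr)\,n-a^2d.
\]
\end{proposition}

\begin{proof}
Let $M:=bD+\sum_{p\in S}c_pE_p-ah$. Since $M_0-M$ is effective, $M$ is not big by
Lemma~\ref{lem.log}. On the other hand, $M\cdot h=bn-ad>0$. Hence, $M^2\le0$
by~\eqref{eq.big}. In view of~\eqref{eq.numbers},
\[
M^2=a^2d-\bigl(b^2(d-2)+2ab\bigr)\,n
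+\sum_{p\in S}\bigl(2bc_pk_p-b^2k_p-c_p^2\bigr),
\]
and the statement follows.
\end{proof}

\section{Examples}\label{S.examples}

\subsection{Invariant binary forms}\label{s.platonic}
All symplectic forms on $\C^4$ are equivalent. Therefore, we can write
$\C^4=\C^2\oplus\C^2$ and assume that
\[
\omega\bigl((u,v),(u',v')\bigr)=\det(u,u')-\det(v,v').
\]

\begin{lemma}\label{lem.examples}
Let $\varphi$ be a binary form of degree $d$ without multiple roots, and let
$G\subset\SL_2(\C)$ be a finite group such that $\varphi\circ g=\varphi$ for all
$g\in G$. Then the surface $\varphi(u)=\varphi(v)$ is smooth and contains at least
$d^2+|G|$ involutive lines.
\end{lemma}

\begin{proof}
The surface is smooth since the gradient of $\varphi$ vanishes only at the origin.
It contains the $d^2$ lines $\PP(\C u\oplus\C v)$, where $u,v\ne0$ and
$\varphi(u)=\varphi(v)=0$. These lines are involutive, as the two summands $\C^2$
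are $\omega$-orthogonal. It also contains the projectivized graph
$\{(u,gu)\mid u\in\C^2\}$ of each $g\in G$, which is involutive because $\det g=1$.
The graphs meet the summand $\C^2\oplus0$ trivially, so all these lines are distinct.
\end{proof}

Each pair $(\varphi,G)$ in Table~\ref{tab} satisfies the hypotheses of the lemma.
For $d=3$, the group is generated by $(x,y)\mapsto(\epsilon x,\epsilon^2y)$, where
$\epsilon$ is a primitive cube root of unity. For $d=4$, it is generated by
$(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$. The other three forms are Klein's
invariants of lowest degree of the respective binary polyhedral groups,
see~\cite{Klein}; their roots are the vertices of an octahedron, a cube, and an
icosahedron. In all five cases,
\begin{equation}\label{eq.order}
|G|=d(d-2).
\end{equation}

\subsection{The Fermat surface}

\begin{lemma}\label{lem.Fermat}
On the surface $X\colon x_0^d+x_1^d+x_2^d+x_3^d=0$, the form
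\[
\eta:=x_0x_1x_2x_3\,\dd\log\frac{x_0x_1}{x_2x_3}\in H^0(X,\Omega^1_X(4))
\]
has finitely many zeros and at least $2d^2$ invariant lines.
\end{lemma}

\begin{proof}
Off the coordinate planes, the zeros are given by $x_0^d=x_1^d=-x_2^d=-x_3^d$, which
is a finite set. At a point where exactly one coordinate $x_i$ vanishes, $\eta$ is a
nonzero multiple of $\dd x_i$, and $X$ is transversal to the plane $x_i=0$; hence,
this point is not a zero. The remaining points of $X$ are finite in number.

The function $x_0x_1/x_2x_3$ is a nonzero constant on each of the lines
\[
\{x_0=\alpha x_2,\ x_1=\beta x_3\},\qquad
\{x_0=\alpha x_3,\ x_1=\beta x_2\},\qquad \alpha^d=\beta^d=-1,
\]
so these $2d^2$ lines are invariant.
\end{proof}

\section{Proofs}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Let $\cL$ be a set of $n$ involutive lines on $X$. Since $2d<2d(d-1)$, we can assume
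that $n>2d$. By Lemma~\ref{lem.contact}, we are in the setting of
Convention~\ref{conv}, with $a=2$ and $\nu_p=1$ for all $p\in Z$.
Lemma~\ref{lem.count} reads
\begin{equation}\label{eq.sums}
\sum_{p\in Z}\mu_p=d(d^2-2d+2),\qquad\sum_{p\in Z}z_p=dn.
\end{equation}
Apply Proposition~\ref{prop.key} with $S:=\{p\mid k_p\ge2\}$, $b:=1$, and $c_p:=2$
to obtain
\begin{equation}\label{eq.upper}
\sum_{p\in S}(3k_p-4)\le(d+2)\,n-4d.
\end{equation}
On the other hand, Lemma~\ref{lem.local} gives $z_p\le k_p+\mu_p-1$, so that
\begin{equation}\label{eq.point}
3z_p-4\mu_p\le(3k_p-4)-(\mu_p-1)\le3k_p-4,\qquad p\in Z.
\end{equation}
For $p\in Z\smallsetminus S$, the number $3k_p-4$ is negative. Summing
\eqref{eq.point} over $Z$ and using~\eqref{eq.sums}, we arrive at
\begin{equation}\label{eq.lower}
3dn-4d(d^2-2d+2)\le\sum_{p\in Z}(3k_p-4)\le\sum_{p\in S}(3k_p-4).
\end{equation}
Together, \eqref{eq.upper} and \eqref{eq.lower} imply that
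\[
2(d-1)\,n\le4d(d^2-2d+2)-4d=4d(d-1)^2,
\]
i.e., $n\le2d(d-1)$.

By Lemma~\ref{lem.examples} and~\eqref{eq.order}, each surface in Table~\ref{tab} has
at least, and hence exactly, $d^2+d(d-2)=2d(d-1)$ involutive lines. \qed

\begin{remark}
The bound fails in positive characteristic. Let $\omega$ be defined over $\mathbb F_q$,
and let $x^{(q)}$ be the image of $x$ under the Frobenius map. The smooth surface
$\omega(x,x^{(q)})=0$ of degree $d=q+1$ contains all $(q+1)(q^2+1)>2d(d-1)$ involutive
lines defined over~$\mathbb F_q$.
\end{remark}

\subsection{Proof of Addendum~\ref{add}}\label{proof.add}
If $n=2d(d-1)$, all inequalities \eqref{eq.upper}--\eqref{eq.lower} are equalities.
From the second one in~\eqref{eq.lower} we get $S=Z$, which is statement~(1). From
\eqref{eq.point} we get $\mu_p=1$ for each $p\in Z$. Then $I_p$ is the maximal ideal,
and $z_p(l)=1$ for each line $l\ni p$. Thus, statement~(2) follows from
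Lemma~\ref{lem.count}. Finally,
\[
\sum_{p\in Z}(k_p-2)=dn-2d(d^2-2d+2)=2d(d-2),
\]
which is statement~(3). \qed

\subsection{Proof of Theorem~\ref{th.forms}}\label{proof.forms}
Let $\cL$ be a set of $n$ invariant lines, and put
\[
b:=\frac{d-2}{2d-4+a},\qquad \lambda:=2b-b^2\in[0,1],\qquad
e:=d^2-4d+6+a(d-4).
\]
We need to show that $b(d-2)\,n\le de$. The assumption on $a$ is equivalent to
$a\ge2$ and $a(d-2)\le e$. Hence, the inequality holds if $bn\le ad$, and we can
assume that $bn>ad$.

Apply Proposition~\ref{prop.key} with $S:=Z$ and $c_p:=\nu_p$. Since $\nu_p\ge1$,
Lemma~\ref{lem.local} yields
\[
2b\nu_pk_p-b^2k_p-\nu_p^2\ge\lambda k_p\nu_p-\nu_p^2
=\lambda z_p-\lambda(z_p-k_p\nu_p)-\nu_p^2\ge\lambda z_p-\mu_p.
\]
Summing over $Z$ and using Lemma~\ref{lem.count}, we obtain
\[
\lambda(d-2+a)\,n-d(e+a^2)\le\bigl(b^2(d-2)+2ab\bigr)\,n-a^2d,
\]
that is,
\[
\bigl(2b(d-2)-b^2(2d-4+a)\bigr)\,n\le de.
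\]
By the choice of $b$, the left hand side equals $b(d-2)\,n$, as required. The last
assertion of the theorem is Lemma~\ref{lem.Fermat}. \qed

\end{document}
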